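\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{definition}[equation]{Definition}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ab}{\alpha_{\mathrm{base}}}
\newcommand{\af}{\alpha_{\mathrm{fib}}}

\title{On the small angle limit of Tian's invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the small angle limit of Tian's $\alpha$-invariant for asymptotically log Fano pairs of any dimension, allowing singularities and reducible boundaries. The formula conjectured by Cheltsov and Rubinstein holds unless $-K_X-D$ defines a fibration in curves. In that case we correct it, and we give a counterexample of dimension four.
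\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

Tian's $\alpha$-invariant measures the worst singularities of the effective $\bQ$-divisors in the anti-log-canonical class of a log Fano pair. It gives one of the basic existence criteria for K\"ahler--Einstein metrics. The criterion also applies to metrics with a cone singularity of angle $2\pi\beta$ along a smooth divisor $D\subset X$, where the relevant number is $\alpha(X,(1-\beta)D)$ (see \cite{JMR}).

Cheltsov--Rubinstein \cite{CR15} asked what happens to this number when \emph{the cone angle tends to zero}. The question makes sense for the following class of pairs.

\begin{definition}[\cite{CR15}]
\label{definition:ALF}
Let $X$ be a normal complex projective variety with $K_X$ $\bQ$-Cartier, and let $D=\sum D_i\neq0$ be a sum of distinct $\bQ$-Cartier prime divisors. The pair $(X,D)$ is asymptotically log Fano if there are arbitrarily small vectors $(\beta_i)$ with positive entries for which $(X,\sum(1-\beta_i)D_i)$ is log Fano.
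\end{definition}

For such a pair $-K_X-D$ is semiample, so it defines a fibration $f\colon X\to Y$. The predicted answer depends on this fibration.

\begin{conjecture}[{\cite[Conjecture 1.11(iv)]{CR15}}]
\label{conjecture:CR}
Let $(X,D)$ be asymptotically log Fano, with $X$ smooth and $D$ smooth and irreducible. Then $\lim_{\beta\to0^+}\alpha(X,(1-\beta)D)$ equals
$$
\begin{cases}
1 & \text{if } K_X+D\sim0,\\
\min\{1,\alpha(X;-K_X-D),\alpha(D)\} & \text{if } 0\not\sim-K_X-D \text{ is not big},\\
0 & \text{if } -K_X-D \text{ is big}.
\end{cases}
$$
\end{conjecture}

The first case is due to Berman \cite{Ber}. Cheltsov--Rubinstein gave an algebraic proof of it, proved the third case, and proved the middle case for surfaces \cite[Section 6.2]{CR15}. In a related direction, Hattori \cite[Theorem 4.11]{Hat} proved the convergence of $\alpha$-invariants of adiabatic polarizations when the boundary is fixed and the base is a curve. To our knowledge the middle case of the conjecture has remained open in every dimension greater than two.

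We show that in all three cases
\begin{equation}
\label{equation:intro}
\lim_{\beta\to0^+}\alpha\big(X,(1-\beta)D\big)=\min\{1,\alpha(X,D;-K_X-D)\}.
\end{equation}
This is a special case of a formula valid for all the pairs of Definition \ref{definition:ALF}, in which the limit is the minimum of a contribution of the base of $f$ and a contribution of its generic fiber (see Section \ref{section:limit}). It follows that Conjecture \ref{conjecture:CR} is true whenever $\dim X-\dim Y\neq1$. For fibrations in curves it is false in general: we construct a smooth fourfold for which the conjectured value is at most $3/4$ and the limit is at least $19/24$ (see Section \ref{section:conjecture}).

\section{The limit in arbitrary dimension}
\label{section:limit}

\subsection{Preliminaries}
\label{subsection:prelim}
\hfill\\

We follow the terminology of \cite{KM}. For a $\bQ$-Cartier $\bQ$-divisor $N$, let $|N|_\bQ$ be the set of effective $\bQ$-divisors $\bQ$-linearly equivalent to $N$. If $(X,\Delta)$ is a projective lc pair, put
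\begin{equation}
\label{equation:alpha}
\alpha(X,\Delta;N):=\inf_{G\in|N|_\bQ}\lct(X,\Delta;G)=\inf_{G\in|N|_\bQ}\ \inf_E\frac{A_{X,\Delta}(E)}{\ord_EG}.
\end{equation}
Here $E$ is a prime divisor over $X$ and $A_{X,\Delta}(E)$ is its log discrepancy. Quotients with zero denominator are always discarded, and $\inf\emptyset=\infty$. We omit $\Delta$ if it is zero, and we omit $N$ if $N=-K_X-\Delta$. The number \eqref{equation:alpha} is positive when $(X,\Delta)$ is klt; see \cite[Theorem A]{BJ} for ample $N$, from which the general case follows by enlarging $N$.

We will use the following known results.

\begin{enumerate}
\item[(A)] \emph{Nadel vanishing} \cite[Theorem 9.4.17]{Laz}. Let $(X,\Theta)$ be a projective pair with $\Theta\geq0$. Its multiplier ideal $\cJ\subset\cO_X$ consists of the local functions $h$ with $A_{X,\Theta}(E)+\ord_Eh>0$ for all $E$. If $N$ is Cartier and $N-K_X-\Theta$ is ample, then $H^i(X,\cJ\otimes\cO_X(N))=0$ for $i>0$.

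\item[(B)] \emph{ACC} \cite[Theorems 1.1 and 1.5]{HMX}. For every $d\geq1$ there is a rational number $\varepsilon_d\in(0,1)$ with the following two properties. Let $V$ be a normal projective variety of dimension at most $d$, and let $S\neq0$ be a reduced divisor on $V$. First, if $V$ is $\bQ$-factorial and $(V,(1-\varepsilon_d)S)$ is lc, then $(V,S)$ is lc. Second, there is no $c\in[1-\varepsilon_d,1)$ for which $(V,cS)$ is lc and $K_V+cS\equiv0$.

\item[(C)] \emph{Extraction and MMP} \cite[Corollaries 1.4.3 and 1.3.2]{BCHM}. Given a klt pair and finitely many exceptional divisors of log discrepancy at most $1$, there is a projective birational morphism from a $\bQ$-factorial variety that extracts exactly these divisors. A $\bQ$-factorial variety of Fano type is a Mori dream space, so every divisor on it has a terminating MMP.

\item[(D)] \emph{Inversion of adjunction} \cite[Theorem 5.50]{KM}, \cite{Kaw}. Let $S$ be a smooth divisor on a smooth variety $V$, and let $G\geq0$ be a $\bQ$-divisor having no common component with $S$. Then $(V,S+G)$ is lc near $S$ if and only if $(S,G|_S)$ is lc.
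\end{enumerate}

\subsection{Setup and notation}
\label{subsection:setup}
\hfill\\

Let $(X,D)$ be as in Definition \ref{definition:ALF}, and write
$$
L:=-K_X-D,\qquad A(E):=A_{X,D}(E).
$$
Letting the angles go to zero, we see that $(X,D)$ is lc and that $L$ is nef. By the base-point-free theorem there are a morphism $f\colon X\to Y$ onto a normal projective variety and an ample $\bQ$-divisor $L_Y$ with
$$
f_*\cO_X=\cO_Y,\qquad L\sim_\bQ f^*L_Y.
$$
In particular, every member of $|L|_\bQ$ is the pullback of a member of $|L_Y|_\bQ$. Put $d:=\dim X-\dim Y$. We denote a general fiber of $f$ by $F$, and we indicate restriction to $F$ by a subscript. A divisor over $X$ is \emph{horizontal} if its center dominates $Y$.

When $D$ is reducible, the limit depends on the ratios of the angles. So we fix
$$
B=\sum b_iD_i,\qquad b_i\in\bQ_{>0},
$$
such that $(X,D-tB)$ is log Fano for some $t>0$. By convexity it is then log Fano for all smaller $t>0$, and we put
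$$
\alpha_t:=\alpha(X,D-tB).
$$
For real $t$ this means the infimum of $(A(E)+t\ord_EB)/T_t(E)$, where $T_t(E)$ is the pseudo-effective threshold of $L+tB$ along $E$. When $t$ increases to $t'$, the numerator and the denominator are each multiplied by a factor in $[1,t'/t]$. Hence $\alpha_t$ is continuous for $t>0$, and we only need to consider rational $t$.

The contributions of the base and of the fiber are
\begin{equation}
\label{equation:two-invariants}
\ab:=\alpha(X,D;L),\qquad
\af:=\inf_{E,G}\frac{\ord_EB}{\ord_EG}.
\end{equation}
In the second infimum, $E$ runs through the horizontal divisors with $A(E)=0$, and $G$ runs through the sets $|B+cL|_\bQ$ with $c\in\bQ_{\geq0}$. Since $L_Y$ is ample, the restrictions of these $G$ to the generic fiber of $f$ are all the effective $\bQ$-divisors in the class of $B$ there. So $\af$ depends only on the generic fiber, regarded as a variety over $\mathbb{C}(Y)$.

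We record two simple facts. If some lc center of $(X,D)$ does not dominate $Y$, then it lies in the support of a member of $|L|_\bQ$, so $\ab=0$. This is always the case when $d=0$. If $d\geq1$, then $B_F$ is ample, so $D$ has a horizontal component. Taking it for $E$ and taking $G=B$, we get $\af\leq1$.

\subsection{The formula}
\label{subsection:formula}
\hfill\\

The following statement computes the limit in every case.

\begin{proposition}
\label{proposition:main}
One has
$$
\lim_{t\to0^+}\alpha_t=\min\{\ab,\af\}.
$$
Moreover, there is a constant $C>0$ such that $\alpha_t\geq\min\{\ab-Ct,\af\}$ for all sufficiently small $t>0$.
\end{proposition}

The difficulty is the lower bound, which has to be uniform over all divisors in a class that collapses while the boundary becomes non-klt. We magnify such a divisor by a factor of order $1/t$, so that its class on the fibers has a fixed size. The next two propositions control the resulting pair along the fibers and along the base, respectively.

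\begin{proposition}
\label{proposition:fiber}
Suppose that $d\geq1$. Let $\tau>0$ be a rational number such that $(X,D-\tau B)$ is log Fano and $\tau b_i\leq\varepsilon_d$ for all $i$. Let $G\in|B+cL|_\bQ$ with $c\geq0$, and let $0<\lambda<\af$ be rational. Then
$$
(X,D-\tau B+\lambda\tau G)
$$
is klt over a nonempty open subset of $Y$.
\end{proposition}

\begin{proposition}
\label{proposition:descent}
There is a constant $C_0>0$, depending only on $(X,D)$, with the following property. Let $\Theta\geq0$ be a $\bQ$-Cartier $\bQ$-divisor such that $(X,\Theta)$ is klt over a nonempty open subset of $Y$. Suppose that $sL-K_X-\Theta$ is ample for some $s\in\bQ_{\geq0}$. Then there are an integer $0\leq m\leq s+C_0$ and a divisor $P\in|mL|_\bQ$ such that
$$
A_{X,\Theta}(E)+\ord_EP>0
$$
for every prime divisor $E$ over $X$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{proposition:main}, assuming these two statements]
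We begin with the upper bound. Let $G\in|L|_\bQ$ and suppose that $\ord_EG>0$. Since $G+tB\in|L+tB|_\bQ$, we have
$$
\alpha_t\leq\frac{A(E)+t\ord_EB}{\ord_EG}.
$$
This gives $\limsup\alpha_t\leq\ab$.

Next let $G\in|B+cL|_\bQ$, and suppose that $A(E)=0$ and $\ord_EG>0$. Choose any $G_0\in|L|_\bQ$. If $ct\leq1$, then $tG+(1-ct)G_0\in|L+tB|_\bQ$, so
$$
\alpha_t\leq\frac{t\ord_EB}{t\ord_EG}.
$$
This gives $\limsup\alpha_t\leq\af$.

For the lower bound we may assume that $\ab>0$. Then $d\geq1$ and $\af\leq1$. Fix $\tau$ as in Proposition \ref{proposition:fiber}, and put $C:=2C_0/\tau$. Take rational numbers
$$
0<t\leq\frac{\tau}{2},\qquad 0<\lambda<\min\{\ab-Ct,\af\},
$$
and a divisor $G\in|L+tB|_\bQ$. We must show that $(X,D-tB+\lambda G)$ is lc.

Put
$$
N:=\frac{\tau}{t},\qquad \Theta:=D-\tau B+\lambda NG,\qquad s:=\lambda(N-1).
$$
Proposition \ref{proposition:fiber}, applied to $t^{-1}G\in|B+t^{-1}L|_\bQ$, shows that $(X,\Theta)$ is klt over a nonempty open subset of $Y$. Moreover
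$$
sL-K_X-\Theta\sim_\bQ(1-\lambda)(L+\tau B)
$$
is ample, because $\lambda<1$. Let $m$ and $P$ be given by Proposition \ref{proposition:descent}. Then for every $E$ we have
\begin{equation}
\label{equation:key}
\lambda N\ord_EG<A(E)+\tau\ord_EB+\ord_EP.
\end{equation}
We claim that $\ord_EP\leq(N-1)A(E)$. If $Y$ is a point, then $P=0$. Otherwise $\ab$ is finite, and $C_0\leq(N-1)Ct$ because $t\leq\tau/2$. Hence
$$
m\leq(N-1)(\lambda+Ct)\leq(N-1)\ab.
$$
The definition of $\ab$ gives $\ab\ord_EP\leq mA(E)$, and the claim follows.

Inserting the claim into \eqref{equation:key} and dividing by $N$, we obtain
$$
\lambda\ord_EG<A(E)+t\ord_EB=A_{X,D-tB}(E)
$$
for every $E$, as required.
\end{proof}

\subsection{The two estimates}
\label{subsection:estimates}
\hfill\\

Proposition \ref{proposition:fiber} rests on a gap lemma. Its proof is a standard use of ACC in the theory of complements; compare \cite[Section 2]{Bir}.

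\begin{lemma}
\label{lemma:gap}
Let $(F,\Delta)$ be a projective lc pair of dimension $d\geq1$, with $\Delta$ reduced and $K_F+\Delta\sim_\bQ0$. Let $(F,\Gamma)$ be a klt pair with $K_F+\Gamma\sim_\bQ0$ and
$$
\Gamma\geq(1-\varepsilon_d)\Delta+H
$$
for some effective ample $\bQ$-divisor $H$. If $A_{F,\Gamma}(E)\leq\varepsilon_d$, then $A_{F,\Delta}(E)=0$.
\end{lemma}

\begin{proof}
Write $\varepsilon=\varepsilon_d$, and suppose that $a:=A_{F,\Delta}(E)>0$. In particular, $E$ is not a component of $\Delta$. By (C) there is a birational morphism $\mu\colon V\to F$ from a $\bQ$-factorial projective variety such that $E$ is a divisor on $V$ and no other divisor is $\mu$-exceptional. Put
$$
S:=\mu_*^{-1}\Delta+E,\qquad K_V+\Gamma_V:=\mu^*(K_F+\Gamma).
$$
Whether or not $E$ is exceptional, we have
$$
K_V+S\sim_\bQ aE,\qquad \Gamma_V\geq(1-\varepsilon)S.
$$
The support of $\Gamma_V$ contains that of $\mu^*H$, so $\Gamma_V$ is big. Since $(V,\Gamma_V)$ is klt and $K_V+\Gamma_V\sim_\bQ0$, the variety $V$ is of Fano type.

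The divisor $-(K_V+S)$ is not pseudo-effective. So an MMP for it ends with a $\bQ$-factorial variety $V'$ and a fibration $V'\to T$ of relative Picard number one, with $\dim T<d$, such that $K_{V'}+S'$ is ample over $T$. Here $S'$ is the pushforward of $S$. Let $\Gamma'$ be the pushforward of $\Gamma_V$. As $K_V+\Gamma_V\sim_\bQ0$, the pair $(V',\Gamma')$ is klt and $K_{V'}+\Gamma'\sim_\bQ0$. Thus $(V',(1-\varepsilon)S')$ is klt, and $(V',S')$ is lc by the first part of (B).

The divisor $-(K_{V'}+(1-\varepsilon)S')$ is $\bQ$-linearly equivalent to the effective divisor $\Gamma'-(1-\varepsilon)S'$, so it is nef over $T$. Therefore $S'$ is ample over $T$, and $K_{V'}+cS'\equiv_T0$ for some $c\in[1-\varepsilon,1)$. Restricting to a general fiber of $V'\to T$, we contradict the second part of (B).
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:fiber}]
Take a log resolution of $(X,D+G)$, and put
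$$
\lambda_0:=\min_E\frac{A(E)+\tau\ord_EB}{\tau\ord_EG},
$$
where $E$ runs through the horizontal components of the pullback of $G$. There are such components, since $G_F\sim_\bQ B_F$ is ample. It suffices to show that $\lambda_0\geq\af$. As $\af\leq1$, we may assume that $\lambda_0<1$.

Let $E$ attain the minimum. By generic smoothness our resolution restricts to a log resolution of a general fiber $F$. Let $E_F$ be a component of the restriction of $E$. Log discrepancies and orders of vanishing along $E_F$ agree with those along $E$. The pair $(F,D_F)$ is lc, the divisor $D_F$ is reduced, and $K_F+D_F\sim_\bQ0$.

Choose a rational number $\lambda_1<\lambda_0$ close to $\lambda_0$. Then the pair
$$
(F,D_F-\tau B_F+\lambda_1\tau G_F)
$$
is klt, and its log discrepancy along $E_F$ is at most $\varepsilon_d$. Its anti-log-canonical class is the ample class $(1-\lambda_1)\tau B_F$. Adding to the boundary a general effective $\bQ$-divisor $H$ in this class, we obtain a boundary $\Gamma$ that satisfies the hypotheses of Lemma \ref{lemma:gap} with $\Delta=D_F$. Hence $A(E)=0$, and
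$$
\lambda_0=\frac{\ord_EB}{\ord_EG}\geq\af.\qedhere
$$
\end{proof}

Approximating a divisor by sections of the multiplier ideal of a large multiple is a familiar device; see \cite{DEL} and \cite[Section 5]{BJ}. In Proposition \ref{proposition:descent} the section is required to come from the base.

\begin{proof}[Proof of Proposition \ref{proposition:descent}]
Fix an integer $q>0$ such that $qL_Y$ is Cartier and $qL\sim f^*(qL_Y)$. Let $\cJ$ be the multiplier ideal of $(X,\Theta)$. By assumption $f_*\cJ\subset\cO_Y$ is a nonzero ideal sheaf. Consider the polynomial
$$
p(k):=\chi\big(X,\cJ\otimes\cO_X(kqL)\big).
$$
If $kq\geq s$, then $kqL-K_X-\Theta$ is ample. So (A) and the projection formula give
$$
p(k)=h^0\big(X,\cJ\otimes\cO_X(kqL)\big)=h^0\big(Y,f_*\cJ\otimes\cO_Y(kqL_Y)\big).
$$
Taking $k\gg0$, we see that $p$ is the Hilbert polynomial of $f_*\cJ$. It is therefore nonzero of degree $\dim Y$. Hence $p(k)\neq0$ for some integer $k$ with
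$$
\lceil s/q\rceil\leq k\leq\lceil s/q\rceil+\dim Y.
$$
Let $P$ be the divisor of a nonzero section of $\cJ\otimes\cO_X(kqL)$. The assertion holds with $m=kq$ and $C_0=q(\dim Y+1)$.
\end{proof}

This completes the proof of Proposition \ref{proposition:main}. We can now say exactly when the limit vanishes.

\begin{corollary}
\label{corollary:positive}
One has $\lim_{t\to0^+}\alpha_t>0$ if and only if every lc center of $(X,D)$ dominates $Y$.
\end{corollary}

\begin{proof}
We have seen that $\ab=0$ if some lc center does not dominate $Y$. Suppose that all of them do, so that $d\geq1$.

Choose a sequence $(E_j,G_j)$ approaching the infimum that defines $\af$, and a fiber $F$ that is general for all its terms. With $\tau$ as in Proposition \ref{proposition:fiber}, restriction to $F$ gives $\af\geq\alpha(F,D_F-\tau B_F)>0$.

Let $\mu\colon Z\to X$ be a log resolution, and write $\mu^*(K_X+D)=K_Z+S+D'$. Here $S$ is reduced, and $D'$ has no common component with $S$ and has coefficients at most $1-\eta$ for some rational $\eta\in(0,1)$. Every stratum $W$ of $S$, including $W=Z$, dominates $Y$. So $W$ is not contained in the support of $\mu^*G$ for any $G\in|L|_\bQ$. Choose a rational number $c>0$ smaller than all the numbers $\alpha(W;\mu^*L|_W)$. Repeated use of (D) shows that $(Z,S+c\mu^*G)$ is lc. Now
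$$
S+D'+\eta c\mu^*G=(1-\eta)\Big(S+\frac{D'}{1-\eta}\Big)+\eta\,(S+c\mu^*G)
$$
is a convex combination of sub-lc boundaries. Thus $\ab\geq\eta c>0$.
\end{proof}

\begin{example}
Suppose that $d=1$ and that $D$ has two horizontal components $D_1$ and $D_2$. The generic fiber is then a projective line with two marked points, and $B$ has degree $b_1+b_2$ on it. Therefore
$$
\lim_{t\to0^+}\alpha_t=\min\Big\{\alpha(X,D;L),\ \frac{b_1}{b_1+b_2},\ \frac{b_2}{b_1+b_2}\Big\}.
$$
\end{example}

\section{Irreducible boundaries and counterexamples}
\label{section:conjecture}

From now on $X$ is smooth, $D$ is smooth and irreducible, and $B=D$. We write $\beta$ in place of $t$.

\subsection{The corrected conjecture}
\label{subsection:corrected}
\hfill\\

We first compare Proposition \ref{proposition:main} with Conjecture \ref{conjecture:CR}.

\begin{proposition}
\label{proposition:irreducible}
We have the following.
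\begin{enumerate}
\item Formula \eqref{equation:intro} holds.
\item If $d\geq1$, then
$$
\alpha(X,D;L)=\min\Big\{\alpha(X;L),\ \inf_{G\in|L|_\bQ}\lct(D;G|_D)\Big\}.
$$
\item If $d\neq1$, then Conjecture \ref{conjecture:CR} is true for $(X,D)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $d=0$, both sides vanish. Suppose that $d\geq1$. The only divisor with $A(E)=0$ is $D$ itself. Let $G\in|D+cL|_\bQ$ and put $a=\ord_DG$. Then $G_F-aD_F$ is effective and $\bQ$-linearly equivalent to $(1-a)D_F$. Since $D_F$ is ample, $a\leq1$. Hence $\af=1$, and Proposition \ref{proposition:main} applies.

(2) The divisor $D$ dominates $Y$, so it is not a component of any $G\in|L|_\bQ$. By (D) we have $\lct(X,D;G)=\min\{\lct(X;G),\lct(D;G|_D)\}$.

(3) The cases $d=0$ and $d=\dim X$ follow from (1). Suppose that $2\leq d<\dim X$. The ample divisor $D_F\subset F$ is then connected. Since $Y$ is normal, Stein factorization gives $(f|_D)_*\cO_D=\cO_Y$. By adjunction $-K_D\sim_\bQ(f|_D)^*L_Y$. So every member of $|-K_D|_\bQ$ is pulled back from $Y$, and is therefore the restriction of a member of $|L|_\bQ$. Thus the infimum in (2) equals $\alpha(D)$.
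\end{proof}

When $d=1$, the map $D\to Y$ has degree two. The limit only sees those divisors on $D$ that are pulled back from $Y$, whereas $\alpha(D)$ sees all of them. The counterexamples come from this difference.

\subsection{Double covers}
\label{subsection:double}
\hfill\\

Let $\pi\colon D\to Y$ be a double cover of smooth projective varieties, branched along a smooth divisor $R=\{h=0\}\in|2M|$. Assume that $D$ is Fano, or equivalently that $-K_Y-M$ is ample. Let $f\colon X\to Y$ be the $\bP^1$-bundle that compactifies the total space of $M$. Embed $D$ in $X$ as the divisor $\{y^2=h\}$, where $y$ is the tautological section.

\begin{proposition}
\label{proposition:double}
The pair $(X,D)$ is asymptotically log Fano, and
$$
\lim_{\beta\to0^+}\alpha\big(X,(1-\beta)D\big)=\min\Big\{1,\alpha\Big(Y,\frac12R\Big)\Big\}.
$$
\end{proposition}

\begin{proof}
Let $S_0$ and $S_\infty$ be the zero section and the section at infinity. Then
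$$
K_X\sim f^*K_Y-S_0-S_\infty,\qquad D\sim2S_0,\qquad S_0\sim S_\infty+f^*M.
$$
Hence $L\sim f^*(-K_Y-M)$. Since $D$ is $f$-ample, $L+\beta D$ is ample for all small $\beta>0$.

Let $G\in|-K_Y-M|_\bQ$. As $f$ is smooth, $\lct(X;f^*G)=\lct(Y;G)$. As $K_D=\pi^*(K_Y+\frac12R)$, \cite[Proposition 5.20]{KM} gives
$$
\lct(D;\pi^*G)=\lct\Big(Y,\frac12R;G\Big)\leq\lct(Y;G).
$$
Now apply parts (1) and (2) of Proposition \ref{proposition:irreducible}.
\end{proof}

\subsection{Counterexamples}
\label{subsection:counterexamples}
\hfill\\

Let $Q(x_1,x_2,x_3,x_4)$ be a general quadratic form and let $g(x_2,x_3,x_4)$ be a general quartic form. Consider the quartic threefold
\begin{equation}
\label{equation:quartic}
D:=\big\{(x_0^2-x_1^2)(x_0^2+Q)+g=0\big\}\subset\bP^4.
\end{equation}
These quartics are the general members of a linear system whose base points are $p_\pm=[\pm1:1:0:0:0]$. At these points the derivative with respect to $x_0$ is $\pm2(1+Q(1,0,0,0))\neq0$. So $D$ is smooth by Bertini's theorem.

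The involution $x_0\mapsto-x_0$ preserves $D$ and exchanges $p_+$ and $p_-$. Its isolated fixed point $[1:0:0:0:0]$ does not lie on $D$, so its fixed locus on $D$ is a divisor. Hence the quotient
$$
Y=\big\{(u-x_1^2)(u+Q)+g=0\big\}\subset\bP(2,1,1,1,1),\qquad u=x_0^2,
$$
is a smooth quartic double solid. Let $H$ be the pullback of a plane under the double cover $Y\to\bP^3$. Then $-K_Y\sim2H$, and $D\to Y$ is branched along the smooth quartic surface
$$
R=\{u=0\}\cong\{g=x_1^2Q\}\subset\bP^3,\qquad R\sim2H.
$$
Let $(X,D)$ be the fourfold pair that Subsection \ref{subsection:double} attaches to this cover. Here $M=H$ and $L\sim f^*H$, so the pair belongs to the middle case of Conjecture \ref{conjecture:CR}.

\begin{proposition}
\label{proposition:counterexample}
One has
$$
\alpha(D)\leq\frac34<\frac{19}{24}\leq\lim_{\beta\to0^+}\alpha\big(X,(1-\beta)D\big).
$$
In particular, Conjecture \ref{conjecture:CR} is false.
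\end{proposition}

We need two published computations. By Cheltsov--Shramov \cite[Section 6]{CS}, every smooth quartic double solid has $\alpha(Y)=1/2$, that is,
\begin{equation}
\label{equation:double-solid}
\alpha(Y;H)=1.
\end{equation}
By Ahmadinezhad--Cheltsov--Schicho \cite{ACS}, for every smooth quartic surface in $\bP^3$ the $\alpha$-invariant of the hyperplane class is the smallest log canonical threshold of a plane section. This has the following consequence.

\begin{lemma}
\label{lemma:K3}
One has $\alpha(R;H|_R)\geq7/12$.
\end{lemma}

\begin{proof}
We first check that $R$ contains no line. The point $e=[1:0:0:0]\in\bP^3$ does not lie on $R$. On a line that misses $e$, the forms $x_2,x_3,x_4$ span all linear forms. So containing such a line imposes five independent linear conditions on $(Q,g)$. Lines move in a four-dimensional family, and the assertion follows.

A plane section $T$ of the smooth surface $R$ is therefore a reduced plane quartic with no line among its components. In particular it has no point of multiplicity four. A double point of $T$ has type $A_k$, with $k\leq9$ by B\'ezout's bound for the Milnor number. Its threshold is $\frac12+\frac1{k+1}\geq\frac35$.

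At a triple point, $T$ has an affine equation $\varphi_3+\varphi_4=0$, where $\varphi_3$ and $\varphi_4$ are coprime binary forms of degrees three and four. The singularity is $D_4$, $D_5$ or $E_6$, according as $\varphi_3$ has three, two or one distinct roots. The thresholds are $\frac23$, $\frac58$ and $\frac7{12}$. So $\lct(R;T)\geq7/12$ for every plane section, and we conclude by \cite{ACS}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:counterexample}]
The section of $D$ by the hyperplane $\{x_0=x_1\}$ is the cone $\{g=0\}$ with vertex $p_+$. It is an anticanonical divisor of multiplicity four at a smooth point of a threefold. Blowing up this point gives $\alpha(D)\leq3/4$.

By Proposition \ref{proposition:double}, it remains to show that
\begin{equation}
\label{equation:target}
\Big(Y,\frac12R+\frac{19}{24}G\Big)
\end{equation}
is lc for every $G\in|H|_\bQ$. This is clear for $G=\frac12R$. Every other $G$ is a convex combination of $\frac12R$ and a member of $|H|_\bQ$ whose support does not contain $R$. So we may assume that $R$ is not a component of $G$.

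By \eqref{equation:double-solid}, the pair $(Y,G)$ is lc. In particular $(Y,R+\frac7{12}G)$ is lc away from $R$. It is also lc near $R$, by Lemma \ref{lemma:K3} and (D). The boundary in \eqref{equation:target} is the average of these two lc boundaries:
$$
\frac12R+\frac{19}{24}G=\frac12\,G+\frac12\Big(R+\frac7{12}G\Big).
$$
So \eqref{equation:target} is lc.
\end{proof}

\begin{remark}
\label{remark:products}
Products give counterexamples in every dimension at least six. General del Pezzo surfaces of degree one and general sextic double solids have $\alpha$-invariant $1$ (see \cite{CS}). The $\alpha$-invariant of a product of polarized klt pairs is the minimum of the $\alpha$-invariants of the factors \cite[Proposition 8.11]{KP}. So in every dimension at least two there is a Fano manifold $Z$ with $\alpha(Z)=1$. Apply Proposition \ref{proposition:double} to $D\times Z\to Y\times Z$. The limit is at least $19/24$, while $\alpha(D\times Z)\leq3/4$.
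\end{remark}

Table \ref{table:summary} collects the results for a smooth irreducible boundary, with $n=\dim X$. The limit is determined in every row. For $d=1$ and $n\in\{3,5\}$ we have not decided whether it can differ from the value in Conjecture \ref{conjecture:CR}.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Fibration & Limit & Conjecture \ref{conjecture:CR}\\
\midrule
$d=0$ & $0$ & true \cite{CR15}\\
$d=n$ & $1$ & true \cite{Ber}\\
$2\leq d<n$ & $\min\{1,\alpha(X;L),\alpha(D)\}$ & true\\
\midrule
$d=1$, $n=2$ & $1/2$ & true \cite{CR15}\\
$d=1$, $n=4$ or $n\geq6$ & $\min\{1,\alpha(X,D;L)\}$ & false in general\\
$d=1$, $n=3$ or $n=5$ & $\min\{1,\alpha(X,D;L)\}$ & ?\\
\bottomrule\\
\end{tabular}
\caption{The limit of $\alpha(X,(1-\beta)D)$}
\label{table:summary}
\end{table}

\end{document}
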